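\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[A short construction of near-sphere lattices]{A short construction of near-sphere lattices with constant nonlocal mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e, Fall, and Weth proved that every sufficiently sparse lattice of unit spheres in $\R^N$ can be deformed into a hypersurface with constant nonlocal mean curvature. We give a short proof of their theorem, including the asymptotic shape and the uniqueness of the deformed spheres. In weak form, the curvature is a power series in the difference quotient of the unknown. We sum this series in a Banach algebra defined by means of rotations. Neither H\"older estimates for singular integrals nor Schauder theory are needed.
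\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $0<\alpha<\beta<1$. Given an open set $E\subset\R^N$ with $C^{1,\beta}$ boundary and outer unit normal $\nu$, the nonlocal mean curvature (NMC) of $\partial E$ at one of its points $x$ is
\begin{equation}\label{eq:H}
H(\partial E;x)=\frac{2d_{N,\alpha}}{\alpha}\,h(\partial E;x),\qquad
h(\partial E;x):=\int_{\partial E}\frac{(y-x)\cdot\nu(y)}{|y-x|^{N+\alpha}}\,dV(y).
\end{equation}
The normalizing constant $d_{N,\alpha}>0$ will play no role. When $\partial E$ has infinitely many compact components, we integrate over each of them and add the results.

Spheres are the only bounded hypersurfaces with constant NMC, by the theorems of Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW} and of Ciraolo, Figalli, Maggi, and Novaga \cite{CFMN}. Periodic examples have been obtained by bifurcation from cylinders \cite{CFSW,CFW-Del} and from parallel hyperplanes \cite{MNT}, and by minimizing a periodic fractional perimeter \cite{DDDV,CCM}. In \cite{CFW}, Cabr\'e, Fall, and Weth found a family made of infinitely many slightly deformed spheres. Our aim is to give a short proof of their result.

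To state it, let $S$ and $B$ be the unit sphere and the unit ball of $\R^N$. Let $1\le M\le N$, let $\scrL$ be the lattice of integer combinations of a basis of $\R^M\times\{0\}\subset\R^N$, and put $\scrL_*=\scrL\setminus\{0\}$. For $\vp\in C^{1,\beta}(S)$ with $|\vp|<1$ and for large $r$, consider
\[
S_\vp=\{(1+\vp(\theta))\theta:\theta\in S\},\qquad S_\vp+r\scrL=\bigcup_{p\in\scrL}(S_\vp+rp).
\]
The following is \cite[Theorem 1.1]{CFW}, with an analytic curve in place of a $C^2$ one and with uniqueness in a larger class.

\begin{theorem}\label{th:main}
For $N,M,\alpha,\beta$ and $\scrL$ as above, one can find $r_0>0$ and a real analytic curve $r\mapsto\vp_r$ from $(r_0,\infty)$ to $C^{1,\beta}(S)$ such that:
\begin{itemize}
\item[(i)] $\|\vp_r\|_{C^{1,\beta}(S)}\to0$ as $r\to\infty$.
\item[(ii)] $\vp_r(-\theta)=\vp_r(\theta)$ for all $\theta\in S$ and $r>r_0$.
\item[(iii)] $H(S_{\vp_r}+r\scrL;\cdot)\equiv H(S;\cdot)$ for all $r>r_0$.
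\item[(iv)] With the positive constants $\kappa_0,\kappa_1,\kappa_2$ given in \eqref{eq:kappa},
\[
\vp_r(\theta)=r^{-N-\alpha}\Bigl(-\kappa_0+r^{-2}\Bigl\{\kappa_1\sum_{p\in\scrL_*}\frac{(\theta\cdot p)^2}{|p|^{N+\alpha+4}}-\kappa_2\Bigr\}+o(r^{-2})\Bigr)
\]
as $r\to\infty$, the remainder being measured in $C^{1,\beta}(S)$.
\item[(v)] When $M\le N-1$, none of the functions $\vp_r$ is constant.
\end{itemize}
Furthermore, there is $\eta_0>0$ such that, for each $r>r_0$, $\vp_r$ is the only even function in $C^{1,\beta}(S)$ which satisfies {\rm(iii)} and has $C^1$ norm at most $\eta_0$. In particular, any curve with properties {\rm(i)--(iii)}, continuous or not, agrees with $\vp_r$ for large $r$.
\end{theorem}

The constants involve the eigenvalues of the operator
\[
L_\alpha u(\theta)=PV\int_S\frac{u(\theta)-u(\sigma)}{|\theta-\sigma|^{N+\alpha}}\,d\sigma .
\]
It is classical \cite[Lemma 6.26]{Samko} that $L_\alpha$ multiplies the spherical harmonics of degree $k$ by
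\[
\lambda_k=\frac{\pi^{(N-1)/2}\,\Gamma(\frac{1-\alpha}2)}{(1+\alpha)2^\alpha\,\Gamma(\frac{N+\alpha}2)}
\left(\frac{\Gamma(k+\frac{N+\alpha}2)}{\Gamma(k+\frac{N-\alpha-2}2)}-\frac{\Gamma(\frac{N+\alpha}2)}{\Gamma(\frac{N-\alpha-2}2)}\right),
\]
so that $0=\lambda_0<\lambda_1<\lambda_2<\cdots$. This is the only fact on nonlocal operators that we take from the literature; \cite{CFW} relies on it as well.

\begin{remark}\label{rem}
(i) Writing $s_j=\sum_{p\in\scrL_*}|p|^{-N-\alpha-j}$, we have
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_0=\frac{|B|\,s_0}{\lambda_1},\qquad
\kappa_1=\frac{|B|(N+\alpha)(N+\alpha+2)}{2(\lambda_2-\lambda_1)},\\
\kappa_2=\Bigl(\frac{\kappa_1}{N}+\frac{|B|(N+\alpha)(N+1)(\alpha+2)}{N(N+2)\lambda_1}\Bigr)s_2 .
\end{gathered}
\end{equation}
These values of $\kappa_1$ and $\kappa_2$ are three times those in Remark 1.2 of the arXiv version of \cite{CFW}. The difference comes from a slip in Proposition 3.2 there: its proof yields the Taylor coefficient $\tau^2/2$, while its statement has $\tau^2/6$.

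(ii) Formula \eqref{eq:phi-r} below expresses $\vp_r$ as an analytic function of $\tau^{N+\alpha}$ and $\tau$, where $\tau=1/r$. Hence the curve is $C^2$ in $\tau$ up to $\tau=0$. The lack of $C^3$ regularity noted in \cite{CFW} concerns only this endpoint.
\end{remark}

For $M=N$, it was conjectured in \cite[Remark 1.2(ii)]{CFW} that a sparse lattice of round spheres never has constant NMC. Our formulas confirm this in a few lines. The result is not used in the proof of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:extra}
For every $1\le M\le N$ and all large $r$, neither $H(S+r\scrL;\cdot)$ nor $\vp_r$ is constant.
\end{proposition}

The proof in \cite{CFW} applies the implicit function theorem in H\"older spaces. Most of that paper is spent on showing that the NMC is a smooth map from $C^{1,\beta}(S)$ to $C^{\beta-\alpha}(S)$, on computing its linearization, and on inverting it by Schauder estimates. In their study of shrinking spheres, Cesaroni and Novaga \cite{CN26} recently gave shorter arguments for steps of this kind. They work in little H\"older spaces of higher order, estimate the singular integrals by rotating both variables, and invert the linearized operator by a dyadic multiplier theorem on the sphere.

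We do not prove or use any of these mapping properties. Instead, we write $1+\vp=e^u$ and test the equation against a function on $S$. The singular kernel then turns into a \emph{finite} measure $\mu$ on $S\times S$, and the curvature into a power series in the difference quotient of $u$. Its linear term is $L_\alpha$, and the resulting linear problem is solved in the energy space by spherical harmonics. The solution operator and the difference quotient both commute with rotations, so they preserve any number of rotational derivatives at no cost. With enough such derivatives we obtain a Banach algebra, in which the power series is automatically an analytic map. Uniqueness among $C^{1,\beta}$ solutions follows from a contraction estimate in the energy space.

Several ingredients are borrowed. From \cite{CFW} we keep the restriction to even functions, the solid integral for the distant spheres, and the use of the implicit function theorem. Our weak form is a variant of the polar formula for the fractional perimeter of Figalli, Fusco, Maggi, Millot, and Morini \cite[Section 2]{FFMMM}, whose first variation is computed in \cite[Lemma 2.1]{DKK}. The uniqueness argument is close in spirit to the Alexandrov type estimates in \cite{DKK,CN22}. Rotating both variables is a device of \cite{CFW,CN26}. Measuring half of the derivatives in $L^\infty$ is standard in the method of commuting vector fields \cite{K}, and expansions in powers of a difference quotient are familiar from the Muskat problem \cite{CCGS}. What we add is the combination of the weak form with the algebra of Lemma~\ref{lem:algebra}, which makes the H\"older theory unnecessary.

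Section~\ref{s:form} reduces the problem to a fixed point equation and states the two results on which the proof rests, Proposition~\ref{prop:weak} and Theorem~\ref{th:analytic}. Theorem~\ref{th:main} is deduced from them in Section~\ref{s:proof}. They are proved in Sections~\ref{s:weak} and~\ref{s:reg}, respectively.

\section{Preliminaries and fixed point formulation of the problem}\label{s:form}

The letter $C$ denotes positive constants depending only on $N$, $\alpha$ and $\scrL$. For $(\theta,\sigma)\in S\times S$ with $\theta\ne\sigma$, and for $u:S\to\R$, we set
\[
\ell=|\theta-\sigma|,\qquad \delta u=\frac{u(\theta)-u(\sigma)}{\ell},\qquad d\mu=\ell^{2-N-\alpha}\,d\theta\,d\sigma .
\]
Note that $|\delta u|\le\frac\pi2\|\nabla u\|_\infty$. Applying $L_\alpha$ to $\sigma\mapsto\theta\cdot\sigma$ at the point $\theta$, and using $1-\theta\cdot\sigma=\ell^2/2$, we get
\begin{equation}\label{eq:l1}
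\lambda_1=\frac12\int_S\ell^{2-N-\alpha}\,d\sigma=h(S;\theta).
\end{equation}
Thus $\mu$ is finite, and $\int f(\theta)\,d\mu=\int f(\sigma)\,d\mu=2\lambda_1\int_Sf$ for $f\in L^1(S)$.

\subsection{The linear problem}
Let $\cH$ be the Hilbert space of \emph{even} functions $u\in L^2(S)$ with $\delta u\in L^2(\mu)$. Its scalar product is $\int_Suv+Q(u,v)$, where
\begin{equation}\label{eq:Q}
Q(u,v):=\frac12\int\delta u\,\delta v\,d\mu=\sum_{k\ \mathrm{even}}\lambda_k\int_SP_ku\,P_kv .
\end{equation}
Here $P_k$ is the projection onto the spherical harmonics of degree $k$, and the second equality is the spectral decomposition of the quadratic form of $L_\alpha$; see \cite[Section 2]{FFMMM}. In particular, even polynomials are dense in $\cH$.

Given $F,G\in L^2(\mu)$, consider the problem of finding $u\in\cH$ with
\begin{equation}\label{eq:T}
Q(u,v)-\lambda_1\int_Suv=\int\bigl(F\,\delta v+G\,v(\theta)\bigr)\,d\mu\qquad\text{for all }v\in\cH .
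\end{equation}
The right-hand side is a bounded functional of $v$. The form on the left is diagonal in $\cH$, with entries $(\lambda_k-\lambda_1)/(1+\lambda_k)$ for even $k$, and these stay away from zero. Hence \eqref{eq:T} has a unique solution $u=:T(F,G)$, and $T:L^2(\mu)^2\to\cH$ is a bounded linear operator.

\subsection{The nonlinear problem}
For $u\in C^{1,\beta}(S)$ we put
\[
E_u=\{t\sigma:\sigma\in S,\ 0\le t<e^{u(\sigma)}\},\qquad h_u(\theta)=h(\partial E_u;e^{u(\theta)}\theta),
\]
so that $\partial E_u=S_\vp$ with $\vp=e^u-1$. The next result, proved in Section~\ref{s:weak}, is the weak form of the NMC.

\begin{proposition}\label{prop:weak}
There are continuous functions $a,b:(0,2]\times\R\to\R$ with the following properties.
\begin{itemize}
\item[(a)] For $|q|<1/2$ we have $a(\ell,q)=\sum_{n\ge2}a_n(\ell)q^n$ and $b(\ell,q)=\sum_{n\ge2}b_n(\ell)q^n$, with continuous coefficients satisfying $|a_n|+|b_n|\le C2^n$.
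\item[(b)] If $u\in C^{1,\beta}(S)$, then $h_u$ is continuous and, for all $v\in C^1(S)$,
\begin{equation}\label{eq:weak}
\int_S(e^{\alpha u}h_u-\lambda_1)\,v=\alpha\int\Bigl(\frac{\delta u+a(\ell,\delta u)}2\,\delta v-b(\ell,\delta u)\,v(\theta)\Bigr)d\mu .
\end{equation}
\end{itemize}
\end{proposition}

The remaining spheres of the lattice act through the even function
\[
W(z)=\sum_{p\in\scrL_*}|z+p|^{-N-\alpha}.
\]
It is real analytic in $\R^N\setminus\scrL_*$, because near each point of this set the terms extend holomorphically to a common complex ball, where they are $O(|p|^{-N-\alpha})$. Let $W=\sum_jW_j$ be its Taylor series at $0$, with $W_j$ homogeneous of even degree $j$, and define
\[
g_j(\theta)=\int_BW_j(y-\theta)\,dy,\qquad w(\xi,\zeta)=\int_0^1W(t\xi-\zeta)\,t^{N-1}\,dt .
\]
Each $g_j$ is an even polynomial, and $w$ is real analytic near $0\in\R^{2N}$.

Let $c_0=\min_{p\in\scrL_*}|p|$. If $u<\log2$ and $r>4/c_0$, the sets $\overline{E_u}+rp$, $p\in\scrL$, are disjoint. We apply the divergence theorem in each of them with $p\ne0$, using $\operatorname{div}(z|z|^{-N-\alpha})=-\alpha|z|^{-N-\alpha}$. With $\eps=r^{-N-\alpha}$, $\tau=1/r$ and $x=e^{u(\theta)}\theta$, this gives
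\begin{equation}\label{eq:lattice}
\begin{aligned}
h(\partial E_u+r\scrL;x)&=h_u(\theta)-\alpha\eps\int_{E_u}W(\tau(y-x))\,dy\\
&=h_u(\theta)-\alpha\eps\int_Se^{Nu(\sigma)}\,w\bigl(\tau e^{u(\sigma)}\sigma,\tau e^{u(\theta)}\theta\bigr)\,d\sigma .
\end{aligned}
\end{equation}
Regarding now $\eps$ and $\tau$ as independent parameters, we define $\cN(\eps,\tau,u)=(F,G)$ by
\begin{equation}\label{eq:N}
\begin{aligned}
F&=-\tfrac12\,a(\ell,\delta u),\\
G&=b(\ell,\delta u)+\frac{e^{\alpha u(\theta)}-1-\alpha u(\theta)}{2\alpha}\\
&\qquad+\eps\,\ell^{N+\alpha-2}e^{\alpha u(\theta)+Nu(\sigma)}\,w\bigl(\tau e^{u(\sigma)}\sigma,\tau e^{u(\theta)}\theta\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:equiv}
Let $u\in C^{1,\beta}(S)$ be even, with $u<\log2$, and let $r>4/c_0$. Then $H(\partial E_u+r\scrL;\cdot)\equiv H(S;\cdot)$ if and only if
\begin{equation}\label{eq:fix}
u=T\cN(\eps,\tau,u)
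\end{equation}
holds with $\eps=r^{-N-\alpha}$ and $\tau=1/r$.
\end{lemma}

\begin{proof}
By periodicity and \eqref{eq:l1}, the condition on $H$ means that
\[
f(\theta):=\alpha^{-1}e^{\alpha u(\theta)}\bigl\{h(\partial E_u+r\scrL;e^{u(\theta)}\theta)-\lambda_1\bigr\}
\]
vanishes on $S$. Since $f$ is continuous and even, this happens exactly when $\int_Sfv=0$ for all even polynomials $v$. Now
\[
\frac{e^{\alpha u}(h_u-\lambda_1)}{\alpha}=\frac{e^{\alpha u}h_u-\lambda_1}{\alpha}-\lambda_1u-2\lambda_1\frac{e^{\alpha u}-1-\alpha u}{2\alpha},
\]
and so \eqref{eq:weak} and \eqref{eq:lattice} yield
\[
\int_Sfv=Q(u,v)-\lambda_1\int_Suv-\int\bigl(F\,\delta v+G\,v(\theta)\bigr)\,d\mu .
\]
The claim follows from the definition of $T$.
\end{proof}

The regularity of equation \eqref{eq:fix} is the content of the following theorem, which is proved in Section~\ref{s:reg}.

\begin{theorem}\label{th:analytic}
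There is a Banach space $X$ of even functions, continuously embedded in $C^{N+1}(S)$, such that $T\cN$ is a real analytic map from a neighborhood of the origin of $\R^2\times X$ to $X$. For small $|\tau|$, both $T\cN$ and $D_u(T\cN)$ vanish at $(0,\tau,0)$, while
\[
\partial_\eps(T\cN)(0,\tau,0)=\sum_{j\ \mathrm{even}}\tau^j\,\Psi_j\quad\text{in }X,\qquad\text{where }\Psi_j:=(L_\alpha-\lambda_1)^{-1}g_j .
\]
\end{theorem}

Here the inverse acts on a finite sum of even spherical harmonics, dividing the term of degree $k$ by $\lambda_k-\lambda_1$.

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.} By Theorem~\ref{th:analytic}, the map $u-T\cN(\eps,\tau,u)$ vanishes at the origin, and its $u$-derivative there is the identity of $X$. The analytic implicit function theorem \cite[\S15]{D} gives a locally unique solution $u=U(\eps,\tau)\in X$ of \eqref{eq:fix}, analytic near $(0,0)$. By local uniqueness, $U(0,\tau)=0$. Differentiating \eqref{eq:fix}, we find $\partial_\eps U(0,\tau)=\partial_\eps(T\cN)(0,\tau,0)$, and hence
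\begin{equation}\label{eq:U}
U(\eps,\tau)=\eps\,(\Psi_0+\tau^2\Psi_2)+O(|\eps|\tau^4+\eps^2)\qquad\text{in }X .
\end{equation}
For large $r$ we define
\begin{equation}\label{eq:phi-r}
\vp_r=\exp U(r^{-N-\alpha},r^{-1})-1 .
\end{equation}
This is an analytic curve in the Banach algebra $C^{N+1}(S)\subset C^{1,\beta}(S)$. It satisfies (i) and (ii), and also (iii) by Lemma~\ref{lem:equiv}.

\emph{Expansion.} Since $e^U-1=U+O(\eps^2)$ and $N+\alpha>2$, \eqref{eq:U} gives
\[
\vp_r=r^{-N-\alpha}\bigl(\Psi_0+r^{-2}\Psi_2+o(r^{-2})\bigr)\qquad\text{in }C^{N+1}(S).
\]
As $g_0=|B|s_0$, we have $\Psi_0=-\kappa_0$. To compute $\Psi_2$, put
\[
\Lambda(z)=\sum_{p\in\scrL_*}\frac{(z\cdot p)^2}{|p|^{N+\alpha+4}},\qquad Y(z)=\Lambda(z)-\frac{s_2}N|z|^2 .
\]
Then $Y$ is a harmonic polynomial of degree two. Expanding each term of $W$, we obtain
\begin{align*}
W_2(z)&=\frac{N+\alpha}2\bigl\{(N+\alpha+2)\Lambda(z)-s_2|z|^2\bigr\}\\
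&=\frac{N+\alpha}2\Bigl\{(N+\alpha+2)Y(z)+\frac{\alpha+2}N\,s_2|z|^2\Bigr\}.
\end{align*}
The averages of $Y(y-\theta)$ and $|y-\theta|^2$ over $y\in B$ are $Y(\theta)$ and $2(N+1)/(N+2)$. Therefore, on $S$,
\[
\Psi_2=\frac{|B|(N+\alpha)}2\Bigl\{\frac{N+\alpha+2}{\lambda_2-\lambda_1}\,Y-\frac{2(N+1)(\alpha+2)}{N(N+2)\lambda_1}\,s_2\Bigr\}=\kappa_1\Lambda-\kappa_2 ,
\]
which proves (iv). If $M\le N-1$, then $\Lambda(e_1)>0=\Lambda(e_N)$. Thus $\vp_r(e_1)>\vp_r(e_N)$ for large $r$, and (v) holds once $r_0$ is large enough.

\emph{Uniqueness.} Let $0<\eta\le1/4$ and $r\ge8/c_0$. By \eqref{eq:N}, the value of $\cN(\eps,\tau,u)$ at $(\theta,\sigma)$ depends on $u$ only through the three numbers $u(\theta)$, $u(\sigma)$ and $\delta u$. By Proposition~\ref{prop:weak}(a), its gradient with respect to these numbers is bounded by $C(\eta+\eps)$ on $[-\eta,\eta]^3$, uniformly in $\theta$, $\sigma$ and $r$. Suppose that $u,\tilde u\in C^{1,\beta}(S)$ are even solutions of \eqref{eq:fix} with $|u|,|\delta u|,|\tilde u|,|\delta\tilde u|\le\eta$. The mean value theorem gives
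\[
\|u-\tilde u\|_{\cH}\le C\|\cN(\eps,\tau,u)-\cN(\eps,\tau,\tilde u)\|_{L^2(\mu)^2}\le C(\eta+\eps)\|u-\tilde u\|_{\cH}.
\]
We fix $\eta$ small and $r_0$ large, so that $C(\eta+\eps)<1$ for $r>r_0$. Then $u=\tilde u$. Finally, choose $\eta_0$ such that $\|\vp\|_{C^1}\le\eta_0$ implies $|u|,|\delta u|\le\eta$ for $u=\log(1+\vp)$, and enlarge $r_0$ so that $\|\vp_r\|_{C^1}\le\eta_0$ for $r>r_0$. The last assertions of the theorem now follow from Lemma~\ref{lem:equiv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
The function $W$ is analytic in $\{|z|<c_0\}$ and blows up at some, but not all, boundary points of this ball. Hence it is not radial near $0$, and some $W_j$ is not radial. Write $W_j=\sum_k|z|^{j-k}Y_k(z)$, with $Y_k$ harmonic and homogeneous of even degree $k$. Then $Y_k\ne0$ for some $k>0$. Pizzetti's mean value formula for polynomials gives
\[
g_j=\sum_{m\ge0}\frac{\pi^{N/2}}{4^m\,m!\,\Gamma(m+1+N/2)}\,\Delta^mW_j .
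\]
Since $\Delta(|z|^{2n}Y_k)=2n(2n+2k+N-2)|z|^{2n-2}Y_k$, the restriction of $g_j$ to $S$ is a combination of the $Y_k$ with positive coefficients. So $g_j(\theta_1)\ne g_j(\theta_2)$ for some $\theta_1,\theta_2\in S$. By \eqref{eq:lattice} with $u=0$,
\[
h(S+r\scrL;\theta_1)-h(S+r\scrL;\theta_2)=-\alpha r^{-N-\alpha}\sum_ir^{-i}\bigl(g_i(\theta_1)-g_i(\theta_2)\bigr).
\]
The sum is a nontrivial convergent power series in $1/r$, so it does not vanish for large $r$. If $\vp_r$ were a constant $\rho-1$, then by scaling $S+(r/\rho)\scrL$ would have constant NMC. As $\rho<2$, this is impossible for large $r$.
\end{proof}

\section{The weak form of the NMC operator}\label{s:weak}

We avoid principal values by the classical device of analytic continuation in the exponent, which goes back to M.~Riesz.

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Put $c=(N-\alpha)/2$ and
\[
J(\ell,t)=\bigl(1+4\ell^{-2}\sinh^2(\ell t/2)\bigr)^{-(N+\alpha)/2},
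\]
and define
\[
a(\ell,q)=\int_0^q\bigl(\cosh(c\ell t)J(\ell,t)-1\bigr)\,dt,\qquad
b(\ell,q)=\int_0^q\frac{\sinh(c\ell t)}{\ell}\,J(\ell,t)\,dt .
\]

(a) For $0<\ell\le2$ and complex $t$ with $|t|\le1/2$, we have
\[
|2\ell^{-1}\sinh(\ell t/2)|\le\sinh\tfrac12<1,\qquad |\cosh(c\ell t)|+|\ell^{-1}\sinh(c\ell t)|\le C .
\]
Hence both integrands are holomorphic in $t$ and bounded uniformly in $\ell$. They vanish at $t=0$, and (a) follows from Cauchy's estimates.

(b) Fix $u$ and $v$, and let $\alpha$ be a complex variable, with $\lambda_1$ defined by the integral in \eqref{eq:l1}. Since $\partial E_u$ is of class $C^{1,\beta}$, we have $|(y-x)\cdot\nu(y)|\le C_u|y-x|^{1+\beta}$ for $x,y\in\partial E_u$. So, for $\operatorname{Re}\alpha<\beta$, the integral defining $h_u(\theta)$ converges uniformly in $\theta$ and locally uniformly in $\alpha$. It is therefore continuous in $\theta$ and holomorphic in $\alpha$. As $\delta u$ and $\delta v$ are bounded, both sides of \eqref{eq:weak} are holomorphic in the half-plane $\operatorname{Re}\alpha<\beta$. It thus suffices to prove \eqref{eq:weak} for real $\alpha<-N$.

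For such $\alpha$, the field $z|z|^{-N-\alpha}$ is $C^1$ in all of $\R^N$. The divergence theorem and a dilation give
\[
e^{\alpha u(\theta)}h_u(\theta)=-\alpha\int_{e^{-u(\theta)}E_u}|y-\theta|^{-N-\alpha}\,dy,\qquad
\lambda_1=-\alpha\int_B|y-\theta|^{-N-\alpha}\,dy .
\]
We use the coordinates $y=e^{-s}\sigma$. The two domains become $\{s>u(\theta)-u(\sigma)\}$ and $\{s>0\}$, while
\[
dy=e^{-Ns}\,ds\,d\sigma,\qquad|y-\theta|^2=e^{-s}\bigl(\ell^2+4\sinh^2(s/2)\bigr).
\]
Subtracting and substituting $s=\ell t$, we find
\begin{align*}
e^{\alpha u(\theta)}h_u(\theta)-\lambda_1
&=\alpha\int_S\ell^{1-N-\alpha}\int_0^{\delta u}e^{-c\ell t}J(\ell,t)\,dt\,d\sigma\\
&=\alpha\int_S\Bigl(\frac{\delta u+a(\ell,\delta u)}{\ell}-b(\ell,\delta u)\Bigr)\ell^{2-N-\alpha}\,d\sigma .
\end{align*}
Now multiply by $v(\theta)$ and integrate. Since $a$ is odd in $q$, the function $\delta u+a(\ell,\delta u)$ changes sign when $\theta$ and $\sigma$ are exchanged. In the first term we may therefore replace $v(\theta)/\ell$ by $\delta v/2$, and this gives \eqref{eq:weak}.
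\end{proof}

\section{Regularity of the fixed point map}\label{s:reg}

Let $Z$ be one of the spaces $\cH$, $C^1(S)$, $L^2(\mu)$, $L^\infty(\mu)$. A rotation $R\in SO(N)$ acts isometrically on $Z$ by
\[
u_R(\theta)=u(R\theta),\qquad F_R(\theta,\sigma)=F(R\theta,R\sigma),
\]
since $\ell$ and $\mu$ are invariant. We denote by $Z^{(m)}$ the set of $f\in Z$ whose orbit map $R\mapsto f_R$ belongs to $C^m(SO(N);Z)$, and we give $f$ the $C^m$ norm of this map. The orbit maps form a closed subspace of $C^m(SO(N);Z)$, so $Z^{(m)}$ is a Banach space. Directly from the definition:
\begin{equation}\label{eq:equiv}
\begin{gathered}
\text{a bounded linear map $Z_1\to Z_2$ commuting with rotations}\\
\text{is bounded from $Z_1^{(m)}$ to $Z_2^{(m)}$.}
\end{gathered}
\end{equation}
We define
\[
X=\cH^{(2N)},\qquad \cA=L^2(\mu)^{(2N)}\cap L^\infty(\mu)^{(N)},
\]
the norm of $\cA$ being the sum of the two norms. The space $\cA$ contains the coordinates $\theta_i$ and $\sigma_i$. It also contains every bounded continuous function $f(\ell)$, with $\|f(\ell)\|_\cA\le C\sup|f|$, because the orbit map of such a function is constant.

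\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(a)] $X$ is continuously embedded in $C^{N+1}(S)$.
\item[(b)] The linear maps sending $u$ to $u(\theta)$, $u(\sigma)$ and $\delta u$ are bounded from $X$ to $\cA$, and $T$ is bounded from $\cA^2$ to $X$.
\item[(c)] $\cA$ is an algebra, and $\|FG\|_\cA\le C\|F\|_\cA\|G\|_\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A function $u\in X$ has weak derivatives in $L^2(S)$, up to order $2N$, along the vector fields $\theta\mapsto A\theta$ with $A$ skew-symmetric. These fields span every tangent space of $S$, so $X$ embeds in the Sobolev space $H^{2N}(S)$. The latter embeds in $C^{N+1}(S)$, since $2N>N+1+(N-1)/2$.

(b) The first three maps commute with rotations, and they are bounded both from $\cH$ to $L^2(\mu)$ and from $C^1(S)$ to $L^\infty(\mu)$. Since $X\subset C^{N+1}(S)\subset C^1(S)^{(N)}$ continuously, the claim for them follows from \eqref{eq:equiv}. The operator $T$ commutes with rotations, because problem \eqref{eq:T} is rotation invariant and uniquely solvable. Hence \eqref{eq:equiv} applies to $T$ as well.

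(c) We differentiate $(FG)_R=F_RG_R$ in a chart of $SO(N)$. The bound in $L^\infty(\mu)^{(N)}$ is immediate from Leibniz' rule. In $L^2(\mu)$, each derivative of order $m\le2N$ exists and is a sum of terms $\partial^\gamma F_R\,\partial^{\gamma'}G_R$ with $|\gamma|+|\gamma'|=m$. This follows by induction on $m$: if $m<2N$, one factor has order less than $N$ and so is $C^1$ with values in $L^\infty(\mu)$, while the other is $C^1$ with values in $L^2(\mu)$. Finally, in every term with $m\le2N$, one factor has order at most $N$. We estimate it in $L^\infty(\mu)$ and the other factor in $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
Consider a power series in $m$ variables whose coefficients lie in $\cA$ and have norms growing at most geometrically. By Lemma~\ref{lem:algebra}(c), it defines an analytic map from a neighborhood of $0\in\cA^m$ to $\cA$. Since $\cA$ embeds in $L^\infty(\mu)$, this map is given by pointwise substitution. This applies to $a(\ell,\cdot)$ and $b(\ell,\cdot)$, by Proposition~\ref{prop:weak}(a), and also to the exponential and to $w$. Moreover, $\ell^{N+\alpha-2}\in\cA$. In view of \eqref{eq:N} and Lemma~\ref{lem:algebra}(b), $\cN$ is therefore analytic from a neighborhood of the origin of $\R^2\times X$ to $\cA^2$, and $T\cN$ is analytic with values in $X$.

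For $\eps=0$, the series in \eqref{eq:N} have no terms of degree less than two in $u$. So $\cN$ and $D_u\cN$ vanish at $(0,\tau,0)$. Furthermore,
\[
\partial_\eps\cN(0,\tau,0)=\bigl(0,\ell^{N+\alpha-2}w(\tau\sigma,\tau\theta)\bigr)=\sum_{j\ \mathrm{even}}\tau^j\,(0,G_j)\qquad\text{in }\cA^2,
\]
where $G_j=\ell^{N+\alpha-2}\int_0^1W_j(t\sigma-\theta)\,t^{N-1}\,dt$. In polar coordinates we have $\int G_j\,v(\theta)\,d\mu=\int_Sg_jv$. Hence \eqref{eq:Q} and \eqref{eq:T} give $T(0,G_j)=\Psi_j$, which finishes the proof.
\end{proof}

\end{document}
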